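\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\depth}{\mathrm{depth}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\etal}{\emph{et al.}}

\title{\MakeUppercase{Point Location in Disconnected Subdivisions without Entropy}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a planar subdivision $G$ with $n$ vertices, connected or not, and a query distribution $D$, Bose \etal\ (2010) construct a point location structure of size $O(n)$ whose expected query time is within a constant factor of that of the best linear decision tree. We give a short, elementary proof of this result. Our structure is a list of line arrangements spanned by random samples, and we compare it directly with the top levels of a decision tree. It is built in $O(n\log n)$ expected time. The original theorem states a construction time of $O(n)$, but its proof leaves two steps uncounted. We obtain $O(n)$ under the same accounting, and we show that $\Omega(n\log n)$ time is necessary on a real RAM when every step is counted.
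\end{abstract}

\section{Introduction}

In planar point location, one stores a planar subdivision $G$ with $n$ vertices so that the face containing a query point can be found quickly. Structures with $O(n)$ size and $O(\log n)$ query time date from the 1980s \cite{egs86,k83,st86}. One can do better when queries are drawn from a known probability measure $D$. Structures whose expected query time is optimal for $D$ were found first for triangulations \cite{ammw07,i04} and later for connected subdivisions \cite{cdilm09}.

Bose, Devroye, Dou\"{\i}eb, Dujmovi\'c, King, and Morin \cite{source} removed the connectivity assumption. Their structure has size $O(n)$ and expected query time $O(H^*+1)$, where $H^*$ is the optimal expected cost of a linear decision tree for $G$. It places a small filter in front of a worst-case optimal backup structure. The filter is a partition tree, obtained from simplicial partitions, the Vapnik--Chervonenkis inequality, and spanning trees and Steiner triangulations of low crossing number. The analysis passes from the query time to the entropy of the filter's leaves, then to the entropy of a Steiner triangulation of $G$, and then, by a theorem of Collette \etal\ \cite{cdilm09}, to $H^*$. The odds-on trees of the same authors \cite{odds} handle other query problems and avoid the spanning trees and Steiner triangulations, but they keep the simplicial partitions and the entropy argument. Afshani, Barbay, and Chan \cite{abc17} prove related bounds, also with partition trees and entropy, and Eppstein \etal\ \cite{egit25} simplify their partitioning step.

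Here we give a proof that uses neither partition trees nor entropy. Sample $2^{O(k)}$ points from $D$ and draw the line through each pair. Carath\'eodory's theorem and a union bound show that any further line crosses cells of total probability at most $4^{-k}$. The first $k$ levels of a decision tree contain fewer than $2^k$ lines. So, apart from a set of probability at most $2^{-k}$, each query that the tree answers in $k$ steps lies in a cell that has a single answer. It remains only to try $k=1,2,4,\ldots$ in turn.

The ingredients are known. The use of a filter and a backup comes from \cite{source}. Lemmas~\ref{lem:bracket} and~\ref{lem:sample} are a two-sided form of the argument by which Braverman \etal\ \cite{bkms19} construct containers for halfspaces, which is dual to Clarkson's sampling construction of cuttings \cite{c87}. Repeatedly squaring a size parameter is a standard device \cite{c96}, and Afshani \etal\ \cite{abc17} combine it with a count of crossed cells. Our contribution is to use the whole arrangement of a sample as the filter and to replace the entropy bounds by the direct comparison in Lemma~\ref{lem:compare}.

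One clause of the main theorem of \cite{source} has to be corrected. That theorem claims $O(n)$ construction time, but its proof does not count the time to build the backup or to decide which cells of the filter lie in a single face. (Both tasks become oracles in \cite{odds}.) Apart from these two steps, our construction takes $O(n)$ expected time. We carry out both steps in $O(n\log n)$ time, and so we do not prove a total of $O(n)$. No such bound holds on a real RAM: Section~\ref{sec:time}, which the rest of the paper does not use, gives an $\Omega(n\log n)$ lower bound.

\section{Preliminaries}

A \emph{planar subdivision} $G$ is a plane straight-line graph together with its faces. A face is \emph{correct} for a point, or for a set of points, if its closure contains that point or set. A query may be answered with any correct face. We make no general position assumption about $G$ or $D$. In particular, points and lines may have positive probability.

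A \emph{linear decision tree} for $G$ is a binary tree in which each internal node tests whether $f(p)>0$ for some affine function $f$, and in which every query $p\in\R^2$ reaches a leaf labelled with a face that is correct for $p$. We write $\depth(p)$ for the number of tests applied to $p$. The infimum of $\E[\depth(p)]$ over all such trees, with $p$ drawn from $D$, is denoted by $H^*$.

We work on a real RAM and write $\Pr(X)$ for $D(X)$. As in \cite{source}, two constant-time oracles give access to $D$. For a triangle $t$, one returns $\Pr(t)$ and the other samples from $D$ conditioned on $t$. The first oracle yields, in constant time, the probability of any bounded set described by $O(1)$ strict or weak linear inequalities.\footnote{To measure a segment, split a triangle along it and use inclusion--exclusion. To measure a point, split a segment at it. Open segments and open triangles then follow by subtraction.}

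The three \emph{sides} of a line $f=0$ are the convex sets $\{f>0\}$, $\{f=0\}$, and $\{f<0\}$. A \emph{cell} of an arrangement of lines is a nonempty intersection of one side of each line. Thus the cells partition the plane and have dimension $0$, $1$, or $2$. Those of dimension $0$ are the \emph{vertices}. A line $f=0$ \emph{crosses} a cell if $\sgn f\in\{-,0,+\}$ is not constant on that cell.

We use three textbook algorithms.
\begin{enumerate}
\item An arrangement of $s$ lines can be preprocessed in $s^{O(1)}$ time and space so that the cell containing a point is found in $O(\log s)$ time. This is the slab method \cite{dl76}.
\item A plane straight-line graph with $n$ vertices can be extended to a triangulation in $O(n\log n)$ time \cite{ps85}.
\item A point location structure for $G$ with $O(n)$ size and $O(\log n)$ worst-case query time can be built in $O(n\log n)$ time \cite{k83,st86}. We call it the \emph{backup}.
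\end{enumerate}

Fix a closed triangle $B$ that has $G$ in its interior. A query outside $B$ is answered with the outer face after three comparisons. If $\Pr(B)=0$, the backup suffices for the other queries. Otherwise we may replace $D$ by $D$ conditioned on $B$, because $\Pr(B)\,\E[\depth(p)\mid p\in B]\le\E[\depth(p)]$ for every tree. From now on, $\Pr(B)=1$.

\section{The Data Structure}
\label{sec:structure}

We begin with the standard fact that a vector in a pointed polyhedral cone in $\R^3$ is a sum of at most three vectors on extreme rays \cite[Chapters~7 and~8]{s86}.

\begin{thm}[Minkowski, Carath\'eodory]\label{thm:cone}
Let $\Gamma=\{z\in\R^3: a_i\cdot z\ge 0\text{ for }1\le i\le m\}$, where the $a_i$ span $\R^3$. Every nonzero vector of $\Gamma$ is a sum of at most three nonzero vectors of $\Gamma$, each of which is orthogonal to two linearly independent $a_i$.
\end{thm}

Let $S=(p_1,\ldots,p_m)$ be a list of points in $B$ that includes the three corners of $B$. Draw the line through every two distinct points of $S$, and let $A(S)$ be the set of cells of this arrangement that lie in $B$. For indices $a$ and $b$, define the affine function
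\[
  g_{ab}(p)=\det(p_b-p_a,\;p-p_a) \enspace .
\]
Any three such functions, not necessarily distinct, define a \emph{bracket}: the set of points of $B$ at which one of the three is positive and another is negative. A bracket is specified by six indices, so there are at most $m^6$ brackets.

\begin{lem}\label{lem:bracket}
For every line, some bracket contains no point of $S$ and contains every cell of $A(S)$ that the line crosses.
\end{lem}

\begin{proof}
Let the line be $f=0$. In the three-dimensional space of affine functions $g$, let $\Gamma$ be the cone defined by one constraint for each $p\in S$:
\[
  g(p)\ge 0\ \text{ if } f(p)\ge 0, \qquad g(p)\le 0\ \text{ if } f(p)<0 \enspace .
\]
Then $f\in\Gamma$, and Theorem~\ref{thm:cone} applies because $S$ has three non-collinear points. Halving summands if there are fewer than three, we get $f=g_1+g_2+g_3$, where each $g_i\in\Gamma$ is nonzero and vanishes at two distinct points of $S$. Each $g_i$ is therefore a positive multiple of some $g_{ab}$, so the three define a bracket $W$.

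At a point of $S$ all three $g_i$ obey the same constraint, so that point is not in $W$. On a cell of $A(S)$ each $g_i$ has constant sign. If the cell is not contained in $W$, then no two of these signs are opposite, so the sum $f$ also has constant sign on the cell.
\end{proof}

\begin{lem}\label{lem:sample}
For any integer $r\ge4$, one can find, in $r^{O(1)}$ expected time, a list $S$ of $10r^2$ points such that the cells of $A(S)$ crossed by any one line have total probability at most $1/r$.
\end{lem}

\begin{proof}
Let $m=10r^2$, and let $S$ consist of the corners of $B$ and $m-3$ independent samples from $D$. Call a bracket \emph{bad} if it has probability greater than $1/r$ and contains no point of $S$. By Lemma~\ref{lem:bracket}, it is enough that no bracket is bad.

Fix six indices and condition on the points that they name. This fixes a bracket and leaves at least $m-9$ independent samples, so the bracket is bad with probability at most $(1-1/r)^{m-9}$. The probability that some bracket is bad is thus at most
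\[
  m^6e^{-(m-9)/r}=(10r^2)^6e^{-10r+9/r}<1/2 \qquad (r\ge 4) \enspace .
\]
We check all brackets in $O(m^7)$ time, using the oracle for their probabilities, and start again if one is bad.
\end{proof}

We can now describe the structure. Fix a constant $0<\delta<1$, and let $K$ be the largest power of two that is at most $\max\{1,\alpha\log_2 n\}$, for a small constant $\alpha>0$. There is one \emph{level} for each $k\in\{1,2,4,\ldots,K\}$. To build level $k$, apply Lemma~\ref{lem:sample} with $r=4^k$, call the resulting set of cells $A_k$, and preprocess it by the slab method. Then \emph{label} each cell of $A_k$ with a face of $G$ that is correct for the whole cell, if there is such a face.

To answer a query, locate it in $A_1,A_2,A_4,\ldots,A_K$ in turn, and stop as soon as its cell has a label. If no level supplies a label, use the backup. The answer is always correct.

Level $k$ is searched in $O(k)$ time and has size $2^{O(k)}$. Apart from the labelling, it is built in $2^{O(k)}$ expected time. We choose $\alpha$ small enough that these last two bounds, summed over the levels, are $O(n^\delta)$.

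The labels could be found by testing every cell against all of $G$. The next lemma does it faster, and is needed only for the construction time. Extend $G$ to a triangulation of $B$, and call the $O(n)$ open triangles and open edges of this triangulation \emph{pieces}. All points of a piece have the same one or two correct faces, which we record with the piece. This takes $O(n\log n)$ time and is done once.

\begin{lem}\label{lem:label}
Given the pieces and the backup, $A_k$ can be labelled in $O(nk)+2^{O(k)}\log n$ time.
\end{lem}

\begin{proof}
Each vertex of $A_k$ is labelled by one query to the backup. In any other cell $C$, the points that lie in pieces are dense. Hence a face is correct for $C$ if and only if it is correct for every piece that meets $C$.

A piece $P$ is an intersection of three sides $\{\sgn g=\sigma\}$, taken from the lines that bound a triangle equal or incident to $P$. We claim that the cells met by $P$ are determined by
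\begin{enumerate}
\item[(a)] the cells of $A_k$ that contain the corners of $P$, and
\item[(b)] for each of the three sides, the sign $\sigma$ and the signs of $g$ at the vertices of $A_k$.
\end{enumerate}
Indeed, $P$ and a cell $C$ are both nonempty intersections of finitely many sides. If they are disjoint then, by Helly's theorem, at most three of these sides already have empty intersection. Both $P$ and $C$ contribute to these, so one of them contributes exactly one. It follows that $P$ and $C$ are disjoint if and only if one of them misses a side that defines the other. Each of them is the relative interior of the convex hull of its corners, so whether it meets a side $\{\sgn g=\sigma\}$ depends only on $\sigma$ and on the signs of $g$ at those corners. This proves the claim.

We find (a) by searching $A_k$. For (b), scale $g$ to the form $y-ax-b$ or $x-b$. In the first case, locate the point $(a,b)$ in the arrangement of the dual lines $\{(a,b):y_v=ax_v+b\}$, one for each vertex $(x_v,y_v)$ of $A_k$. In the second case, locate $b$ among the numbers $x_v$. After $2^{O(k)}$ preprocessing, these searches take $O(k)$ time per piece. Their outcomes and the signs $\sigma$ sort the pieces into $2^{O(k)}$ classes, and pieces in the same class meet the same cells.

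For each nonempty class, keep one representative and the set of at most two faces that are correct for all its members. To label $C$, intersect these sets over the classes whose representatives meet $C$. This takes $2^{O(k)}$ time for all cells together.
\end{proof}

\section{Analysis}

Fix any linear decision tree for $G$, and let $p$ be drawn from $D$. Let $u_k$ be the probability that the cell of $A_k$ containing $p$ has no label. We show that level $k$ does almost as well as the first $k$ tests of the tree.

\begin{lem}\label{lem:compare}
For every level $k$, $\;u_k\le\Pr\{\depth(p)>k\}+2^{-k}$.
\end{lem}

\begin{proof}
The tree has fewer than $2^k$ nodes of depth less than $k$. By Lemma~\ref{lem:sample}, the cells of $A_k$ crossed by the lines at these nodes have total probability at most $2^k\cdot4^{-k}=2^{-k}$. If $p$ lies in any other cell and $\depth(p)\le k$, then every point of that cell reaches the same leaf as $p$. The face at this leaf is correct for the whole cell, so the cell has a label.
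\end{proof}

Summing over the levels gives the main theorem.

\begin{thm}\label{thm:main}
For every planar subdivision $G$ with $n$ vertices, connected or not, and every probability measure $D$ over $\R^2$, one can build a point location structure of size $O(n)$ whose expected query time is $O(H^*+1)$. Building the backup and labelling the cells take $O(n\log n)$ time, and the rest of the construction takes $O(n)$ expected time.
\end{thm}

\begin{proof}
The bounds on size and construction time follow from Section~\ref{sec:structure} and Lemma~\ref{lem:label}, since the sum of $k$ over all levels is less than $2K=O(\log n)$.

A query spends $O(1)$ time at level~$1$. If it finds no label at level $k$, its next search takes $O(k)$ time. This is also true for $k=K$, since the backup takes $O(\log n)=O(K)$ time. The expected query time is therefore $O(1+\sum_k ku_k)$, where $k$ ranges over the levels. The powers of two below any $d\ge0$ sum to at most $2d$, so Lemma~\ref{lem:compare} gives
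\[
  \sum_k ku_k
  \;\le\; \E\Bigl[\,\sum_{k<\depth(p)}k\Bigr]+\sum_k k2^{-k}
  \;\le\; 2\,\E[\depth(p)]+2 \enspace .
\]
This holds for every linear decision tree for $G$, so $\sum_k ku_k\le 2H^*+2$.
\end{proof}

The expectation in the query time is over the query alone: the bound holds for every structure that the construction can return. If $G$ has more than one face, then $H^*\ge1$ and the bound is $O(H^*)$.

The succinct version of the result follows just as in \cite{source}. The levels occupy $O(n^\delta)$ words, and the analysis uses only the query time of the backup. We have therefore also proved the following.

\begin{thm}\label{thm:succinct}
For every constant $\delta>0$, any point location structure for $G$ with $O(\log n)$ worst-case query time can be given $O(H^*+1)$ expected query time by adding $O(n^\delta)$ words.
\end{thm}

With $\delta<1$ and each stored number counted as $O(\log n)$ bits, the addition is $o(n)$ bits. In particular, the $O(\log n)$-time index of Bose, Chen, He, Maheshwari, and Morin \cite{bchmm12}, which consists of a permutation of the vertices and $o(n)$ further bits, becomes distribution-sensitive within the same space bound.

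\section{The Construction Time}
\label{sec:time}

Finally, we show that the total construction time in Theorem~\ref{thm:main} is optimal. Our real RAM has the four arithmetic operations and sign tests, but no rounding. Thus addresses and face labels depend on the real inputs only through the outcomes of tests. An algorithm may use random numbers, but its answers must always be correct. We use the following bound \cite{b83}.

\begin{thm}[Ben-Or 1983]\label{thm:benor}
If membership in $X\subseteq\R^n$ is decided by an algebraic computation tree of height $t$, with arbitrary real constants, then $X$ has $2^{O(t+n)}$ connected components.
\end{thm}

The slab method shows that $H^*=O(\log n)$ for all $G$ and $D$. The next theorem therefore applies to every structure with expected query time $O(H^*+1)$.

\begin{thm}\label{thm:lower}
Let $D$ be uniform on $[0,1]\times\{0\}$. An algorithm that preprocesses subdivisions with at most $n$ vertices for $O(\log n)$ expected query time under $D$ needs $\Omega(n\log n)$ expected time on some of them.
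\end{thm}

\begin{proof}
For $x\in(0,1)^n$, let $G(x,\epsilon)$ consist of $n$ axis-parallel squares of side $\epsilon$ centred at the points $(x_i,0)$. If the $x_i$ are distinct and $\epsilon>0$ is small, the squares are disjoint and form a subdivision with $4n$ vertices. Consider the program that writes down $G(x,\epsilon)$, preprocesses it, and answers $\lceil\sqrt n\,\rceil$ independent queries $(q_j,0)$ drawn from $D$. It simulates each oracle call in $O(1)$ steps, since a triangle meets the support of $D$ in an interval. Let $t\ge n$ bound its expected time on all inputs with disjoint squares. Writing and querying take $O(n)$ expected time, so it suffices to show that $t=\Omega(n\log n)$.

The program need not work when squares overlap, so we let $\epsilon$ tend to $0$. Fix the random choices $\omega$, including the $q_j$. By keeping numerators and denominators apart, we may assume that each test asks for the sign of a polynomial in $(x,\epsilon)$ computed without division. Ignore tests of the zero polynomial, and write each of the others as $\epsilon^a h(x,\epsilon)$, where $h$ is a polynomial and $h(\cdot,0)$ is not identically zero. For almost every $x$, none of the countably many $h(\cdot,0)$ vanishes at $x$. Each test then has a fixed nonzero sign for all small $\epsilon$, and these signs determine a \emph{limit path} through the program.

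By Fatou's lemma, the expected length of the limit path, over $\omega$ and a uniform $x$, is at most $t$. Two uses of Markov's inequality show that, with probability at least $1/2$ over $\omega$, at least half of all $x$ have limit paths of length at most $4t$. With probability $1-o(1)$, the $q_j$ cut $[0,1]$ into intervals of length at most $n^{-1/4}$. Fix an $\omega$ with both properties.

There are at most $2^{4t}$ limit paths of length at most $4t$, so one of them, $\pi$, belongs to a set of $x$ of volume at least $2^{-4t-1}$. Let $h_1,\ldots,h_s$ be the polynomials $h$ along $\pi$, negated where necessary so that their signs on $\pi$ are positive, together with the $n$ polynomials $x_i(1-x_i)$. The set
\[
  U=\{x\in\R^n: h_1(x,0)>0,\ \ldots,\ h_s(x,0)>0\}
\]
is bounded and open, and has volume at least $2^{-4t-1}$. If $x\in U$ has distinct coordinates, then the input $(x,\epsilon)$ follows $\pi$ for all small $\epsilon$.

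For almost every $x\in U$, all queries lie outside the squares when $\epsilon$ is small, so $\pi$ answers each of them with the outer face. Hence $U$ avoids every hyperplane $x_i=q_j$. Otherwise, being open, it would contain a point of that hyperplane with distinct coordinates, and there the $j$th answer would be wrong. Each component of $U$ thus has volume at most $n^{-n/4}$, and $U$ has at least $N=\lceil 2^{-4t-1}n^{n/4}\rceil$ components.

Let $Q=h_1\cdots h_s$. Then $Q(\cdot,0)$ is positive on $U$ and zero on the compact set $\partial U$. Choose a point in each of $N$ components of $U$, and choose $\eta>0$ smaller than $Q(\cdot,0)$ at all these points. For a small fixed $\epsilon>0$, the function $Q(\cdot,\epsilon)$ is greater than $\eta$ at these points and less than $\eta$ on $\partial U$. The set $\{x:Q(x,\epsilon)\ge\eta\}$ therefore has at least $N$ components. Membership in it is decided in $O(t)$ steps by performing the arithmetic along $\pi$, with $\epsilon$ and its powers as constants. Theorem~\ref{thm:benor} now gives $2^{-4t-1}n^{n/4}\le 2^{O(t)}$, so $t=\Omega(n\log n)$.
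\end{proof}

\end{document}
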